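# Area and Perimeter Distribution of a Directed Surface at All Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the directed surfaces in two dimensions that have fixed endpoints, width $L$, excess perimeter $S$ and signed area $A$. The count is found exactly, on the lattice and in the semi-continuum. We then prove a single explicit asymptotic formula with relative error $O(1/\min(L,S,\sqrt D))$, where $D$ is the distance of $|A|$ from its largest possible value. No relation among the parameters is assumed, so the formula covers nearly flat, very rough and nearly rectangular surfaces alike. The order of the error is optimal in general.

## I. Introduction

When the energy of an interface depends only on its length and on the area beneath it, its thermodynamics is contained in one combinatorial quantity. This is the number $\Omega_L(S,A)$ of directed surfaces that span a baseline of length $L$ with excess perimeter $S$ and signed area $A$. Moore [1] sought a form of $\Omega$ simple enough for use in such problems. Replacing the perimeter constraint by a hypersphere, he obtained

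$$\Omega_L(S,A)\approx \text{const}\,\bigl(g^2S^2-A^2/\mathcal L^2\bigr)^{(L-3)/2},\tag{1}$$

with $g\sim\sqrt{\pi/2L}$ and $\mathcal L^2=L(L^2-1)/12$. The error of this replacement is uncontrolled.

Several rigorous results bear on the question. Owczarek and Prellberg [2] found a $q$-series generating function for surfaces confined above the baseline. Summed over $A$, the count is the coordination sequence of a root lattice [3,4], and it has been enumerated for the solid-on-solid model by Stecki [5]. At fixed temperature and area, the exponential order is given by the Wulff construction [6].

Finer estimates rest on the position-dependent tilt of Dobrushin and Hryniv [7]. For the present step weights, the sharpest known to us are those of Carmona, Nguyen and Pétrélis [8] and of Legrand and Pétrélis [9], who also treat positive surfaces. They hold at fixed temperature with $A/L^2$ in a compact set, and they do not prescribe the perimeter. The closest result at prescribed perimeter concerns monotone surfaces, that is, partitions inside a rectangle. Melczer, Panova and Pemantle [10] count these when the aspect ratio and filling fraction stay in a compact set.

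Our aim is a formula that needs no compactness assumption. With $D=S(L-1)/2-|A|$, the result is

$$\Omega_L(S,A)=\mathcal F_L(S,A)\left[1+O\!\left(\frac1{\min(L,S,\sqrt D)}\right)\right],\tag{2}$$

where $\mathcal F$ is given in (12) and the implied constant is absolute.

For $S\asymp L$ and $|A|$ bounded away from its maximum by a fixed fraction, (2) is what the methods of [7,10] lead one to expect. The new content is the uniformity. The ratio $S/L$ may be arbitrarily large or small. The area may also be so close to its maximum that the two end steps dominate the fluctuations of the perimeter, which are then no longer Gaussian.

## II. Definition of the Problem

A surface is a sequence of integer heights $h_0,\dots,h_L$ with $h_0=h_L=0$ and $L\ge3$. Put $N=L-1$ and $R_j=h_{j+1}-h_j$ for $0\le j\le N$. Then

$$\sum_jR_j=0,\qquad S=\sum_j|R_j|,\qquad A=\sum_ih_i=\sum_j(N-j)R_j.\tag{3}$$

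The perimeter is even, and we write $S=2n$ with $n\ge1$. With $R^\pm=\max(\pm R,0)$, define

$$U=\sum_jR_j^+,\qquad V=\sum_jR_j^-,\qquad \mathcal D=\sum_j\bigl[jR_j^++(N-j)R_j^-\bigr].\tag{4}$$

The constraints (3) say that $(U,V,\mathcal D)=(n,n,D)$, where $D=nN-A$. The largest area is therefore $nN$, attained only by a rectangle. Since $\Omega$ is even in $A$, we take $A\ge0$ in the asymptotic analysis.

In the semi-continuum the $R_j$ are real. The count is then replaced by $\Omega^c_L(S,A)$, the density of $(U,V,\mathcal D)$ at $(n,n,D)$ under Lebesgue measure.

We write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$. The letters $c$ and $C$ denote positive constants, which are absolute unless stated otherwise.

## III. Solution

### A. Exact counts

Summing over each step separately gives

$$\sum_Rx^Uy^Vq^{\mathcal D}=\frac{(1-xyq^N)^L}{(x;q)_L\,(y;q)_L}.\tag{5}$$

By the $q$-binomial theorem, the coefficient of $x^m$ in $1/(x;q)_L$ is $(q^{m+1};q)_N/(q;q)_N$. This also holds for $-N\le m<0$, where both vanish. Hence

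$$W_n(q):=\sum_D\Omega\,q^D=\sum_{k=0}^L(-1)^k\binom Lkq^{Nk}\,\frac{(q^{n-k+1};q)_N^2}{(q;q)_N^2}.\tag{6}$$

This is an elementary $q$-analogue of the count in [3,4].

Now write $P(X)=(qX;q)_N^2=\sum_{k=0}^{2N}c_kX^k$. Inserting this expansion in (6) and performing the binomial sum gives

$$W_n=W_\infty\sum_{k=0}^{2N}c_kq^{nk}H(k),\qquad W_\infty=\frac{(1-q^N)^L}{(q;q)_N^2},\qquad H(r)=\left(\frac{1-q^{N-r}}{1-q^N}\right)^{L}.\tag{7}$$

Reversing the order of the factors of $P$ shows that $c_k=q^{L(k-N)}c_{2N-k}$. Thus no $c_kH(k)$ contains negative powers of $q$, and $W_n$ agrees with $W_\infty$ below order $q^n$. We shall use two consequences: at fixed $D$ the count is the same for all $n>D$, and $W_\infty$ has nonnegative coefficients.

To reach the semi-continuum, put $q=e^{-y}$ and let $n\to\infty$ with $ny$ fixed. For each pattern of signs, the lattice sum is a Riemann sum over a product of two simplices. Since $c_k\to(-1)^k\binom{2N}k$, equation (7) becomes

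$$\int\Omega^c_L\,e^{yA}\,dA=\frac{y^{1-N}}{N!^2}\sum_k(-1)^k\binom{2N}k(N-k)^Le^{yn(N-k)}=\frac1{N!^2}\,\partial_n^L\left(\frac{2\sinh(yn/2)}y\right)^{2N}.\tag{8}$$

Inverting term by term,

$$\Omega^c_L=\frac1{N!^2\,(N-2)!}\sum_{0\le k<D/n}(-1)^k\binom{2N}k(N-k)^L\,(D-kn)^{N-2}.\tag{9}$$

This is the exact form of the quantity that (1) approximates.

### B. The uniform formula

The exact sums alternate in sign, and the size of $\Omega$ cannot be read off from them. For $|b|<\beta$ define

$$\varphi(\beta,b)=\int_0^1\ln\frac{\sinh\beta}{\cosh\beta-\cosh bu}\,du=\ln(1-e^{-2\beta})+\frac{\mathrm{Li}_2(e^{b-\beta})-\mathrm{Li}_2(e^{-b-\beta})}b,\tag{10}$$

$$s=\min_{|b|<\beta}\left[\varphi(\beta,b)+\frac{\beta S}N-\frac{2bA}{N^2}\right].\tag{11}$$

Let $(\beta,b)$ be the minimizer and $\varphi''$ the Hessian matrix there. Set

$$\boxed{\;\mathcal F_L(S,A)=\frac{\sqrt2\,\sinh\beta}{\pi^{3/2}N^{5/2}}\left[\frac{b/\sinh b}{(\cosh\beta-\cosh b)\,\det\varphi''}\right]^{1/2}e^{Ns}.\;}\tag{12}$$

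At $b=0$ these expressions are defined by continuity.

**Theorem.** *There are absolute constants $C$ and $M_0$ with the following property. Let $L$, $S$ and $A$ be integers with $S$ even and $D=SN/2-|A|>0$. If $M=\min(L,S,\sqrt D)\ge M_0$, then*

$$\left|\frac{\Omega_L(S,A)}{\mathcal F_L(S,A)}-1\right|\le\frac CM.$$

The next section prepares the proof, which is completed in the appendices.

## IV. The Saddle Point

### A. Existence

The integrand in (10) is $\ln\sum_{r\in\mathbb Z}e^{-\beta|r|+bur}$, so $\varphi$ is positive and strictly convex. Its derivatives are

$$-\varphi_\beta=\frac1b\ln\frac{\sinh\frac12(\beta+b)}{\sinh\frac12(\beta-b)}-\coth\beta,\qquad \varphi_b=\frac1b\left[\ln\frac{\sinh\beta}{\cosh\beta-\cosh b}-\varphi\right].\tag{13}$$

When $|A|<SN/2$, the linear part of (11) is a positive combination of $\beta+b$ and $\beta-b$. Also $\varphi\to\infty$ at the origin, and $\varphi_\beta\to-\infty$ on the edges $|b|=\beta$. There is therefore a unique minimizer, and it is interior. It solves $-\varphi_\beta=S/N$ and $\varphi_b=2A/N^2$. Since $\varphi$ is even in $b$, we have $b\ge0$ when $A\ge0$.

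### B. A second form of the formula

Put $\alpha=\beta-b$, $\tau=2b/N$ and $f(a)=-\ln(1-e^{-a})$. Let

$$Z(a,a')=\sum_{r\in\mathbb Z}e^{-ar^+-a'r^-}=e^{f(a)+f(a')-f(a+a')}.$$

With $x=e^{-a_1}$, $y=e^{-a_2}$ and $q=e^{-t}$, the logarithm of (5) is

$$G(a_1,a_2,t)=\sum_{j=0}^N\ln Z\bigl(a_1+tj,\;a_2+t(N-j)\bigr).$$

Let $\Phi$ be the corresponding integral over $0\le j\le N$, and let $E$ be half the sum of the two end terms. Writing $I(a,t)=\int_0^Nf(a+tu)\,du$, we have

$$\Phi=I(a_1,t)+I(a_2,t)-Nf(a_1+a_2+Nt).$$

On the diagonal, $\phi(a,t):=\Phi(a,a,t)=N\varphi(a+Nt/2,\,Nt/2)$. Hence $\Phi+n(a_1+a_2)+Dt$ is stationary at $(\alpha,\alpha,\tau)$, with value $Ns$. At that point

$$e^E=\frac{\sinh\beta}{\cosh\beta-\cosh b},\qquad I_{aa}=\frac{\sinh b}{\tau(\cosh\beta-\cosh b)},\qquad \Delta:=\det\phi''=\frac{N^4}4\det\varphi''.$$

The variable $a_1-a_2$ decouples in the Hessian, so $\det\Phi''=\frac12I_{aa}\Delta$. Equation (12) is thus equivalent to

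$$\mathcal F=\frac{e^{Ns+E}}{(2\pi)^{3/2}\sqrt{\det\Phi''}}=\frac{e^{Ns+E}}{(2\pi)^{3/2}\sqrt{I_{aa}\Delta/2}}.\tag{14}$$

### C. The large parameter

Define

$$J=\min(N,1/\tau),\qquad K=Je^{-\alpha},\qquad \sigma=1+\frac1{\alpha+\tau J}.\tag{15}$$

Roughly, $J$ is the number of columns that can carry steps, $K$ is the number of nonzero steps, and $\sigma$ is their typical size.

Since $f'<0$, the stationarity conditions give

$$n\le\int_0^N\frac{du}{e^{\alpha+\tau u}-1},\qquad D\le2\int_0^N\frac{u\,du}{e^{\tau u}-1}\le\frac{4J}\tau.\tag{16}$$

If $\alpha\ge1$, the first bound gives $n\le2K$. If $\alpha<1$, then $K\ge J/e$, and either $J=N$ or $D\le4J^2$. In every case $M\le CK$. It therefore suffices to prove that $\Omega=\mathcal F\,[1+O(1/K)]$ for large $K$.

Appendix A shows that the Fourier integral for $\Omega$ may be restricted to a neighbourhood of the saddle. Appendix B evaluates it when $\alpha\ge\epsilon\tau J$, for any fixed $\epsilon>0$. Appendix C treats the condensed regime $\alpha<\epsilon\tau J$, for one sufficiently small absolute $\epsilon$. Together they prove the theorem.

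## V. Comparison with Exact and Earlier Results

### A. The semi-continuum

Replace $\varphi$ in (11) by $\varphi_c=\int_0^1\ln[2\beta/(\beta^2-b^2u^2)]\,du$, and call the minimum $s_c$. For large $L$, uniformly over all $S>0$ and $|A|<SN/2$,

$$\Omega^c_L(S,A)=\frac{2\beta\,e^{Ns_c}}{\pi^{3/2}N^{5/2}\sqrt{(\beta^2-b^2)\det\varphi_c''}}\left[1+O\!\left(\frac1L\right)\right].\tag{17}$$

To see this, fix $L$ and let $n\to\infty$. Then $\varphi(\beta/n,b/n)-\ln n\to\varphi_c$ locally uniformly, together with its derivatives. So $\mathcal F$ is asymptotic to the leading factor in (17), locally uniformly in $A/n$. Sum the theorem over an arbitrary compact interval of $A/n$ in $(-N,N)$, and pass to the limit of the Riemann sums. Both sides of (17) are continuous, so the pointwise statement follows.

### B. The hypersphere approximation

We can now measure the error in (1), taking its constant to be the area of the unit sphere, as in Appendix A of [1].

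- **Range.** Equation (1) vanishes for $|A|>gS\mathcal L\sim0.362\,SL$. The true range extends to $S(L-1)/2$.
- **Value at $A=0$.** Equation (17) gives an entropy per column of $\ln(2eS/L)+o(1)$, whereas (1) gives $\ln(\pi\sqrt e\,S/L)+o(1)$. The approximation is too small by a factor of about $\pi/(2\sqrt e)\approx0.953$ per column.
- **Width.** Expanding (8) to second order in $y$ gives $\langle A^2\rangle=(2L-1)S^2/12$ exactly. For large $L$, equation (1) gives $\pi/4$ times this value.

### C. Sharpness

The order $1/M$ cannot be lowered in general. If $n$ and $N$ both exceed $D$, then (7) shows that $\Omega$ is the coefficient $p_2(D)$ of $q^D$ in $(q;q)_\infty^{-2}$. As $n,N\to\infty$ at fixed large $D$, we have $\alpha\to0$ and $\tau\to\pi/\sqrt{3D}$. Formula (C8) below then gives

$$\mathcal F\to\frac{e^{2\pi\sqrt{D/3}}}{4\cdot3^{3/4}D^{5/4}}.$$

By the classical expansion of $p_2$ [11], the ratio of $p_2(D)$ to this limit is

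$$1-\left(\frac{\pi}{12\sqrt3}+\frac{15\sqrt3}{16\pi}\right)D^{-1/2}+O(1/D).$$

Nor can a smooth formula be asymptotically exact on the lattice at fixed $L$. For even $L$, equation (5) gives $W_n(-1)\sim2n^{L-2}/[(L/2-1)!]^2$ as $n\to\infty$. This has the same order as the total count $W_n(1)$, so $\Omega$ oscillates with the parity of $A$ at leading order.

## VI. Conclusions

The area and perimeter distribution is given exactly by (6) and (9). Formula (12) gives it with vanishing relative error whenever the width, the perimeter and the area deficit are all large, whatever their ratios. Its evaluation requires only the minimization of a convex function of two variables.

The constants $C$ and $M_0$ have not been evaluated, and no numerical work is reported. Surfaces confined above the baseline are not treated.

## Appendix A: Restriction of the Fourier Integral

Here $\alpha>0$ and $\tau\ge0$ are arbitrary, subject only to $K$ being large. Fix $0<\delta\le1$. Constants may depend on a lower bound for $\delta$.

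Give $R$ a probability proportional to $e^{-\alpha(U+V)-\tau\mathcal D}$. The steps are then independent, with

$$\mathbb P(R_j=r)\propto e^{-\alpha_jr^+-\alpha_{N-j}r^-},\qquad \alpha_j=\alpha+\tau j.$$

With $Y=(U,V,\mathcal D)$ and $y_*=(n,n,D)$,

$$\Omega=e^{G(\alpha,\alpha,\tau)+2n\alpha+D\tau}\,\mathbb P(Y=y_*).\tag{A1}$$

In the torus $[-\pi,\pi]^3$, call the set $|\theta_3|\le\delta/(\sigma J)$ the *slab*. Call its subset $|\theta_1|,|\theta_2|\le\delta/\sigma$ the *box*.

**Lemma.** *Let $\mathcal M$ be the box or, if $\alpha\le1$, the slab. Then*

$$\mathbb P(Y=y_*)=\int_{\mathcal M}\mathbb E\,e^{i\theta\cdot(Y-y_*)}\,\frac{d^3\theta}{(2\pi)^3}+O\!\left(\frac{e^{-cK}}{\sigma^3J}\right).\tag{A2}$$

A bound on the characteristic function alone is not enough, because $\sigma^3J$ may exceed $e^{cK}$. We therefore also extract a smoothing component, in the spirit of McDonald [12].

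**1. Decay from the outer steps.** For real $0\le u\le J$,

$$f''(\alpha+\tau u)\ge ce^{-\alpha}\sigma^2.\tag{A3}$$

For $j\le J/2$ we have $\mathbb P(R_j\ge0)\ge\frac12$, and on this event $R_j$ is geometric. Put $\vartheta_j=\theta_1+j\theta_3$, and let $\|\cdot\|$ denote distance to $2\pi\mathbb Z$. The factor of step $j$ in the characteristic function has modulus at most

$$\tfrac12+\tfrac12\bigl[1+4f''(\alpha_j)\sin^2(\vartheta_j/2)\bigr]^{-1/2}\le\exp\bigl[-ce^{-\alpha}\min(1,\sigma^2\|\vartheta_j\|^2)\bigr].$$

The same bound holds for step $N-j$, with $\theta_2$ in place of $\theta_1$.

Let $\theta$ lie outside the box. If it lies in the slab, we may suppose by symmetry that $|\theta_1|>\delta/\sigma$. Then $\|\vartheta_j\|\ge\delta/(2\sigma)$ for all $j\le J/8$.

If it lies outside the slab, take $d=\lfloor\min(J/16,\pi/|\theta_3|)\rfloor$, so that $\|d\theta_3\|\ge\delta/(32\sigma)$. For each $j\le J/16$, one of $\|\vartheta_j\|$ and $\|\vartheta_{j+d}\|$ is then at least $\delta/(64\sigma)$.

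In both cases, the steps within distance $J/8$ of the two ends contribute a factor of modulus at most $e^{-cK}$.

**2. Good groups.** From the other steps we form at least $cK$ disjoint groups, each of which is *good* with probability at least $c$, independently. The probability that at most two are good is then $O(e^{-cK})$. Let $\mathcal E$ be the event that at least two are good. We shall verify two properties.

(i) Given that a group is good, its contribution to $Y$ takes each value with probability at most $CK/(\sigma^3J)$.

(ii) $\mathbb P(\mathcal E^c,\,Y=y_*)\le CKe^{-cK}/(\sigma^3J)$.

*Case $\alpha\le1$.* Here $K\asymp J$. The groups are the triples $(j,j+1,N-j)$ with $j$ even and $J/4\le j<J/2-1$. A triple is good if $R_j,R_{j+1}\ge0>R_{N-j}$. Since $\alpha_j\le2$, this has probability at least $c$.

Condition on the class, $R_j\ge0$ or $R_j<0$, of every step. The steps remain independent, and each takes any given value with probability at most $1-e^{-\alpha_N}\le2/\sigma$. The last inequality follows from (15) if $J=N$, and from $\sigma\le2$ otherwise. The contribution of a good triple determines its three steps, which proves (i).

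If $Y=y_*$, both classes occur, because $n\ge1$. Choose one step from each class, and any third step. Given all the others, the condition $Y=y_*$ determines these three. Since the classes determine $\mathcal E$, this proves (ii). Using only the first two steps gives in the same way

$$\mathbb P(\mathcal E^c,\,U=V=n)\le Ce^{-cK}/\sigma^2.\tag{A4}$$

*Case $\alpha>1$.* Here $\sigma<2$. The groups are blocks of $\ell=\lceil e^\alpha\rceil$ consecutive steps within $[J/4,J/2]$. A block is good if one step equals $1$ and the rest vanish. This has probability at least $\ell e^{-\alpha-1}(1+4e^{-\alpha})^{-\ell}\ge c$.

The position of the nonzero step has weight $e^{-\tau j}$, and $\tau\ell\le1$. Each position therefore has conditional probability at most $e/\ell\le eK/J$, which proves (i).

For (ii), lower the first positive step by one. This map is injective on $\{Y=y_*\}$, because the new value of $\mathcal D$ identifies the step. It multiplies the probability by at least $e^\alpha=J/K$, and it creates at most one good block. This proves (ii).

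**3. Assembly.** Split $\mathbb E\,e^{i\theta\cdot(Y-y_*)}=\chi+\chi'$ into the contributions of $\mathcal E$ and $\mathcal E^c$. The error in (A2) equals

$$\mathbb P(\mathcal E^c,\,Y=y_*)-\int_{\mathcal M}\chi'\,\frac{d^3\theta}{(2\pi)^3}+\int_{\mathcal M^c}\chi\,\frac{d^3\theta}{(2\pi)^3}.$$

The first term is bounded by (ii).

For the box, the second term is at most its volume times $\mathbb P(\mathcal E^c)$. For the slab, integrate first over $\theta_1$ and $\theta_2$, and use (A4).

In the third term, condition on which groups are good. By (i), Parseval's identity and the Cauchy–Schwarz inequality, the product of the characteristic functions of two good groups has $L^1$ norm at most $CK/(\sigma^3J)$. The outer steps supply an independent factor $e^{-cK}$.

Absorbing the factor $K$ into the exponential proves the lemma. ∎

## Appendix B: Calculation of $\Omega$ Away from Condensation

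We use two standard tools here and in Appendix C. The first is the trapezoid rule,

$$\left|\sum_{j=0}^N\gamma(j)-\int_0^N\gamma-\frac{\gamma(0)+\gamma(N)}2\right|\le\frac18\int_0^N|\gamma''|.\tag{B1}$$

The second is Laplace's method. Let $\psi$ and $B$ be analytic and uniformly bounded near the closure of a fixed bounded neighbourhood of $0$ in $\mathbb R^3$. Suppose that $\psi(0)=\psi'(0)=0$, and that $\operatorname{Re}\psi\ge c|\xi|^2$ on this neighbourhood. Then

$$\int Be^{-K\psi}\,d^3\xi=\frac{(2\pi/K)^{3/2}}{\sqrt{\det\psi''(0)}}\,\bigl[B(0)+O(1/K)\bigr].\tag{B2}$$

The correction of order $K^{-1/2}$ is absent because its integrand is odd.

Return to the saddle point, and assume $\alpha\ge\epsilon\tau J$. This includes the case $\tau=0$. Constants may now depend on $\epsilon$, and $\sigma\asymp1+1/\alpha$. Put

$$(a_1,a_2,t)=(\alpha,\alpha,\tau)-\frac i\sigma\,(\xi_1,\;\xi_2,\;\xi_3/J).$$

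Let $\xi$ range over a sufficiently small fixed complex polydisc. Treating $J=N$ and $J=1/\tau$ separately, we find for $0\le u\le N$ that

$$\operatorname{Re}(a_i+tu)\ge\alpha-\tfrac12\min(1,\alpha)+\tfrac12\tau u.$$

The series $f(a)=\sum_{m\ge1}e^{-ma}/m$ then gives

$$|f^{(k)}(a_i+tu)|\le C\sigma^ke^{-\alpha-\tau u/2},\qquad k=1,2.$$

The bound with $u=N$ also holds at the argument $a_1+a_2+Nt$.

Both $\int_0^N(1+u/J)e^{-\tau u/2}du$ and $N(1+N/J)e^{-\tau N/2}$ are $O(J)$. Hence $\nabla_\xi\Phi=O(K)$ and $\nabla_\xi E=O(1)$. Since $|t|\sigma J\le C$, the rule (B1) gives

$$G-\Phi-E=O(|t|^2\sigma^2K)=O(1/K).$$

Define $\psi$ by $\Phi+n(a_1+a_2)+Dt=Ns-K\psi(\xi)$. By stationarity and the bound on $\nabla_\xi\Phi$, the function $\psi$ is bounded on the polydisc and $\psi(0)=\psi'(0)=0$.

The Hessian $\Phi''$ is an integral over $u$ of single-step covariance matrices. Keep only the ranges $u\le J/2$ and $u\ge N-J/2$, and condition on $R\ge0$ and $R\le0$ respectively. By (A3), for real $\theta$,

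$$\theta\cdot\Phi''\theta\ge\frac12\int_0^{J/2}\sum_{i=1}^2(\theta_i+u\theta_3)^2f''(\alpha+\tau u)\,du\ge cK\sigma^2(\theta_1^2+\theta_2^2+J^2\theta_3^2).$$

Thus $\psi''(0)\ge c$, and $\operatorname{Re}\psi\ge c|\xi|^2$ on a small real cube $|\xi_i|\le\delta$. This cube is the box of Appendix A.

By (A1), (A2) and (B2), the box contributes the expression (14) times $1+O(1/K)$. Since $\det\Phi''\asymp K^3\sigma^6J^2$, the error in (A2) has relative size $O(K^{3/2}e^{-cK})$. Hence $\Omega=\mathcal F\,[1+O(1/K)]$.

## Appendix C: Calculation of $\Omega$ in the Condensed Regime

Now let $\alpha<\epsilon\tau J$, so that $\tau>0$ and $K\asymp J$. The poles of (5) are too close to the saddle for the preceding argument, and we work from (7) instead.

We choose three constants in turn: a small $\delta\le1/64$, a large $\lambda$, and a small $\epsilon\le\delta/8$. Finally $J$ is taken large. Throughout, $t=\tau(1+w)$ with $|w|\le\frac12$, and $q=e^{-t}$.

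Put $m=-I_a(\alpha,\tau)$. The stationarity condition in $a$ gives

$$0\le\tau(m-n)=\frac{\tau N}{e^{2\alpha+\tau N}-1}\le1,\qquad e^{-\tau m}=\frac{1-e^{-\alpha}}{1-e^{-\alpha-\tau N}}\le2\epsilon.\tag{C1}$$

Therefore $e^{-\tau n}\le6\epsilon$ and $|q|^n\le3\sqrt\epsilon$.

**1. Bounds on the terms of (7).** For complex $|r|\le J/16$ we have $|q^{-r}-1|\le2\tau|r|$, while $|q^{-N}-1|\ge\tau N/2$. So $H(r)^{1/L}$ differs from $1$ by at most $4|r|/N\le\frac14$, and

$$|\ln H(r)|\le C|r|\qquad(|r|\le J/16).\tag{C2}$$

We also claim that

$$|c_k|\le\frac{(4J)^k}{k!},\qquad |c_kH(k)|\le C^k\left(1+\frac Jk\right)^k\qquad(1\le k\le2N).\tag{C3}$$

The first bound follows from $\sum_{j=1}^N|q|^j\le2J$. For the second, note that $|t|\le3\operatorname{Re}t$. This gives $|1-q^j|\le3|1-q^N|$ for $0\le j\le N$. There are three ranges.

- For $k\le N/2$, we have $|q^{N-k}-q^N|\le|t|k|q|^{N/2}$ and $|1-q^N|\ge N|q|^{N/2}\operatorname{Re}t$. Hence $|H(k)|\le(1+3k/N)^L$.
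- For $N/2<k\le N$, we have $|H(k)|\le3^L$.
- For $k>N$, the identity $c_k=q^{L(k-N)}c_{2N-k}$ gives $|c_kH(k)|\le4^N3^L$.

These prove (C3).

**2. Restriction to an arc.** Put $\mathcal W=W_\infty(e^{-\tau})e^{D\tau}$. On the arc $w=i\omega$ we have $|W_\infty(q)e^{Dt}|\le\mathcal W$. We claim that

$$\Omega=\frac\tau{2\pi}\int_{-\delta}^\delta W_n(q)e^{Dt}\,d\omega+O\bigl(\tau\mathcal We^{-c_\delta J}\bigr),\tag{C4}$$

where $c_\delta>0$ depends only on $\delta$.

If $n>\lceil5J/\tau\rceil$, replace $n$ by that integer. By (16) it exceeds $D$, so $\Omega$ is unchanged. By (7) and (C3), $W_n$ changes on the arc by $O(e^{-J}|W_\infty|)$. We may therefore assume $1/\tau\le n\le6J/\tau$ in proving (C4).

Apply Appendix A with $1/n$ in place of $\alpha$. Then $K\asymp J$ and $\frac12\le\sigma\tau J\le2$, so $|\theta_3|\le\delta\tau$ is an admissible slab. Integration over $\theta_1$ and $\theta_2$ produces the integral in (C4). By (5) and (C2),

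$$e^{G(1/n,1/n,\tau)}\le Cn^2\,W_\infty(e^{-\tau}).$$

The error is thus $O(n^2\tau^3J^2\mathcal We^{-cJ})=O(\tau J^4\mathcal We^{-cJ})$, which proves (C4).

**3. The alternating sum as an integral.** The following device is the reproducing formula of Bargmann space, used as a contour in the manner of Sjöstrand [13].

Let $r_0=-2\alpha/\tau$ and $v_0=\tau(n-m)$. Then $|r_0|\le2\epsilon J$ and $-1\le v_0\le0$. For complex $|z|\le\delta$ put

$$r=r_0+Jz,\qquad v=v_0+\lambda\bar z,\qquad X=q^ne^v.$$

We claim that

$$\frac{W_n(q)}{W_\infty(q)}=\frac{\lambda J}\pi\int_{|z|\le\delta}e^{-rv}P(X)H(r)\,d^2z+O(e^{-J}).\tag{C5}$$

Expand $P$. The $k$th term of the integral is $c_kq^{nk}T_k$, where

$$T_k=\frac{\lambda J}\pi\int_{|z|\le\delta}e^{-\lambda J\bar z(z-z_k)}F_k(z)\,d^2z,$$

with $z_k=(k-r_0)/J$ and $F_k(z)=e^{-J(z-z_k)v_0}H(r_0+Jz)$.

Suppose first that $k\le\delta J/4$. Then $|z_k|\le\delta/2$, $F_k(z_k)=H(k)$, and $|F_k|\le e^{C\delta J}$ by (C2). The Cauchy–Pompeiu formula gives

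$$T_k=H(k)-\frac1{2\pi i}\oint_{|z|=\delta}\frac{e^{-\lambda J\bar z(z-z_k)}F_k(z)}{z-z_k}\,dz=H(k)+O\bigl(e^{C\delta J-\lambda\delta^2J/2}\bigr).$$

By (C3), $\sum_k|c_kq^{nk}|\le e^{12\sqrt\epsilon J}$. For $\lambda$ large, these errors therefore total $O(e^{-J})$.

For $k>\delta J/4$ we have $z_k\le2k/J$, and a direct bound gives $|T_k|\le e^{(C+2\lambda\delta)k}$. By (C3), both $|c_kq^{nk}T_k|$ and $|c_kq^{nk}H(k)|$ are at most $(C_{\delta,\lambda}\sqrt\epsilon)^k$. For $\epsilon$ small, these terms also total $O(e^{-J})$. This proves (C5).

**4. The phase.** Apply (B1) to $\gamma(u)=f(tu)+\ln(tu)$, for which $|\gamma''|\le C\min(\tau^2,u^{-2})$. With Stirling's formula this gives

$$\frac1{(q;q)_N^2}=\frac t{2\pi(1-q^N)}\exp\left[2\int_0^Nf(tu)\,du+O(1/J)\right].$$

Since $|X|$ is small, (B1) also gives

$$P(X)=\frac{1-Xq^N}{1-X}\exp\left[2\int_0^N\ln(1-Xq^u)\,du+O(1/J)\right].$$

Hence $W_\infty e^{Dt}e^{-rv}P(X)H(r)=Be^\Theta\,[1+O(1/J)]$, where

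$$B=\frac t{2\pi}\,\frac{1-Xq^N}{1-X}\,H(r)^{1/L},$$

$$\Theta=\Theta_0(t)+\frac NL\ln H(r)+2\int_0^N\ln(1-Xq^u)\,du-rv,\tag{C6}$$

$$\Theta_0(t)=2\int_0^Nf(tu)\,du-Nf(Nt)+Dt.$$

To locate the stationary point, change from $(r,v)$ to $p=-tr$ and $\mu=n-v/t$. The Jacobian is $1$, and

$$\Theta=2Q(\mu,t)-Nf(p+Nt)+p(n-\mu)+Dt,\qquad Q=\int_0^N\bigl[f(tu)-f(t\mu+tu)\bigr]du.$$

For positive $\mu$ and $t$ we have $Q=\min_a[I(a,t)+\mu a]$. Indeed, the minimizer satisfies $e^{-a}=(1-q^\mu)/(1-q^{\mu+N})$, which says that $a=Q_\mu$. The two sides thus have the same $\mu$-derivative, and both vanish as $\mu\to0$.

Now consider

$$\tilde\Theta(a,\mu,p,t)=2I(a,t)+2\mu a-Nf(p+Nt)+p(n-\mu)+Dt.$$

Eliminating $a$ by stationarity gives $\Theta$. Eliminating $(\mu,p)$ instead gives $\phi(a,t)+2na+Dt$. The function $\tilde\Theta$ is stationary at $(\alpha,m,2\alpha,\tau)$, which corresponds to $z=w=0$.

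The eliminated Hessian blocks have determinants $2I_{aa}$ and $-1$ respectively. At the stationary point, therefore,

$$\Theta=Ns,\qquad \det\Theta''_{(r,v,t)}=-\frac\Delta{2I_{aa}},\qquad B=\frac{\tau\sinh\beta}{2\pi\sinh b}=\frac{e^E}{2\pi I_{aa}}.\tag{C7}$$

The value of $B$ follows on substituting (C1). By (14), at this point

$$\frac{Be^\Theta}{\sqrt{-2\pi\det\Theta''}}=\mathcal F.\tag{C8}$$

**5. Laplace's method.** Put $w=i\omega$. Expand each of the four terms of (C6) about $z=\omega=0$, and consider what remains after the constant and linear parts are removed. The linear parts cancel in the sum.

- By (16), $\Theta_0(t)-\Theta_0(\tau)=O(J)$ for $|w|\le\frac12$. Since $u^2f''(\tau u)$ decreases in $u$, we have $\Theta_0''(\tau)\ge\int_0^Nu^2f''(\tau u)\,du\ge cJ/\tau^2$. For small $\delta$, the remainder of $\Theta_0$ has real part at most $-cJ\omega^2$.
- By (C2), $\ln H(r)$ is $r$ times a bounded analytic function of $(r/J,w)$. Its remainder is $O(J(|z|^2+|z||\omega|+\epsilon\omega^2))$.
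- The third term is analytic and $O(\sqrt\epsilon\,e^\lambda J)$ for $|\bar z|\le1$ and $|w|\le\frac12$. Its remainder is $O(\sqrt\epsilon\,e^\lambda J(|z|^2+\omega^2))$.
- The remainder of $-rv$ is exactly $-\lambda J|z|^2$.

Taking $\lambda$ large and then $\epsilon$ small, we obtain

$$\operatorname{Re}\Theta\le Ns-cJ(|z|^2+\omega^2)\qquad(|z|,|\omega|\le\delta).$$

The same bounds show that $(\Theta-Ns)/J$ and $B/\tau$ are bounded analytic functions of $(\operatorname{Re}z,\operatorname{Im}z,\omega)$ near this domain. So (B2) applies, with large parameter $J$.

The map from these three variables to $(r,v,t)$ has Jacobian $2\lambda J\tau$. By (C8), the combined integral from (C4) and (C5) equals

$$\frac{\lambda J\tau}{2\pi^2}\,\frac{(2\pi)^{3/2}}{2\lambda J\tau}\,\frac{Be^\Theta}{\pm\sqrt{-\det\Theta''}}\,[1+O(1/J)]=\pm\mathcal F\,[1+O(1/J)].$$

It remains to compare the discarded errors with $\mathcal F$. The last display gives $\mathcal F\asymp\tau^2J^{-1/2}e^{Ns}$. Step 4 gives $\mathcal W\asymp\tau e^{\Theta_0(\tau)}$. Equations (C1), (C2) and (C6) give $Ns=\Theta_0(\tau)+O(\epsilon J)$, with an absolute implied constant.

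The errors in (C4) and (C5) therefore have relative size

$$O\bigl(J^{1/2}e^{C\epsilon J-\min(1,c_\delta)J}\bigr).$$

Since $c_\delta$ does not depend on $\epsilon$, this is $O(1/J)$ once $\epsilon$ is small enough. The sign above is $+$ because $\Omega\ge0$. Thus $\Omega=\mathcal F\,[1+O(1/K)]$ in this regime too, and the theorem is proved. ∎
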